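\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ph}{\varphi}
\newcommand{\Deg}{\mathrm{Deg}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Karp's Liouville theorem on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Karp's $L^p$ Liouville theorem for weighted graphs with a compatible intrinsic metric, a result of Hua and Keller. The proof applies the mean value theorem once on each edge and then inserts one explicit test function. It needs no discrete Leibniz rules, no absorption argument and no recursion over annuli. All $p\in(1,\infty)$ are treated alike, and the graph need not be locally finite. The same computation bounds the local energy of a subharmonic function by the reciprocal of Karp's integral, with an explicit constant.
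\end{abstract}

\maketitle

\section{Introduction}

Liouville theorems say that a harmonic or subharmonic function of sufficiently slow growth is constant. On complete Riemannian manifolds, Yau \cite{Yau76} proved this for non-negative subharmonic functions in $L^p$, $1<p<\infty$. Karp \cite{Kar82} weakened integrability to a condition on the growth of the $L^p$ norm over balls, and Sturm \cite{Stu94} extended his result to strongly local Dirichlet forms. For graphs, partial analogues were obtained in \cite{HS97,RSV97,Mas09,HJ14}. Hua and Keller \cite{HK14} then established Karp's criterion itself for general weighted graphs, using intrinsic metrics in the sense of \cite{FLW14}. Later accounts are found in \cite[Chapter~12]{KLW21} and \cite{KLS26}, and a version for regular Dirichlet forms in \cite{HKLS22}.

The purpose of this note is to give a simpler proof of the theorem of Hua and Keller, \cite[Theorem~1.1]{HK14}, under its original hypotheses. The terminology is explained in Section~\ref{s:setup}. Throughout, $B_r$ is the closed ball of radius $r$ about a fixed vertex in the intrinsic metric.

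\begin{thm}[Karp's $L^p$ Liouville theorem]\label{t:Karp}
Let $(X,\mu,m)$ be a connected weighted graph with a compatible intrinsic metric, and let $p\in(1,\infty)$. If $f\ge0$ is subharmonic and
\begin{equation}\label{e:Karp}
\int_{r_0}^\infty\frac{t}{\|f1_{B_t}\|_p^p}\,dt=\infty\qquad\text{for all }r_0>0,
\end{equation}
then $f$ is constant.
\end{thm}

Condition \eqref{e:Karp} holds whenever $\|f\|_p<\infty$, so Yau's theorem is a special case.

\begin{cor}[Yau's $L^p$ Liouville theorem]
In the setting of Theorem~\ref{t:Karp}, the only non-negative subharmonic functions in $L^p(X,m)$ are constants.
\end{cor}

The proof has two steps. In the first, we test the inequality $\Delta f\le0$ with $f^{p-1}\ph^2$ and apply the mean value theorem to this product \emph{as a whole} along each edge. The chain rule and the product rule then hold exactly, at one common intermediate point, and we can complete a square as on a manifold. This bounds the energy of $f$ on a ball by a quadratic form in $\ph$ which contains no differences of $f$. In the second step, we choose a radial function $\ph$ whose height and whose value under this form are controlled by the same number $S$, a dyadic sum for the integral in \eqref{e:Karp}. The resulting inequality $S^2\le CS$ proves the theorem.

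\begin{remark}
(a) The proof in \cite{HK14} expands the differences of $f^{p-1}\ph^2$ by two discrete Leibniz rules and estimates those of $f^{p-1}$ by a separate inequality, taken from \cite{HS97}. The outcome has differences of $f$ on both sides. It is squared, localized to annuli by the Cauchy--Schwarz inequality and applied to a sequence of cut-off functions. This yields a nonlinear recursion for truncated energies, which is then summed. The treatment in \cite{HKLS22} rests on estimates of the same kind. None of these steps is needed below.

(b) The test function $f^{p-1}\ph^2$ is classical in this subject, and orienting the edges by the values of $f$ is taken from \cite{HK14}. An estimate of the type of our Lemma~\ref{l:key} appears there in the proof of the Caccioppoli inequality. It is derived by absorption from the estimate described in (a), and is used only with a cut-off function on a single scale. Our contribution is the direct derivation of this estimate, together with the observation that it already implies Karp's theorem.

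(c) Lemma~\ref{l:MVI} is an inequality of Picone type. Related pointwise inequalities are used in Moser iteration for non-local operators, see \cite{Kas09}. Linear interpolation along edges is also the starting point of the metric graph method \cite{Fol14,KN22}, by which results for strongly local forms, such as Sturm's, can be transferred to locally finite graphs. We neither construct a metric graph nor use Sturm's theorem.

(d) Radial test functions with slopes adapted to the volume growth are a standard tool for estimating capacities, see \cite{Stu95,Gri99}, and \cite{GHHS26} for a recent use of radial cut-off functions on graphs. We apply this idea to the measure $f^pm$.
\end{remark}

The proof also gives a quantitative statement. Here $s$ is the jump size of the metric and $\nabla_{xy}g=g(x)-g(y)$.

\begin{thm}[Energy bound]\label{t:energy}
Let the graph and $p$ be as in Theorem~\ref{t:Karp}. If $f\ge0$ is subharmonic and $\|f1_{B_t}\|_p<\infty$ for all $t$, then for every $r>s$
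\[
\sum_{x,y\in B_r}\mu_{xy}\nabla_{xy}f\,\nabla_{xy}f^{p-1}
\le\frac{48}{p-1}\left(\int_{4r}^\infty\frac{t}{\|f1_{B_t}\|_p^p}\,dt\right)^{-1}.
\]
\end{thm}

Section~\ref{s:setup} contains the definitions and the inequality for a single edge. Both theorems are proved in Section~\ref{s:proofs}. No result from the literature is used in the proofs. We adopt the conventions $1/0=\infty$ and $1/\infty=0$.

\section{Set-up and preliminaries}\label{s:setup}

\subsection{Weighted graphs}
A \emph{weighted graph} $(X,\mu,m)$ consists of a countable set $X$, a measure given by $m:X\to(0,\infty)$, and a symmetric function $\mu:X\times X\to[0,\infty)$ which vanishes on the diagonal and for which
\[
\Deg(x)=\frac1{m(x)}\sum_{y\in X}\mu_{xy}
\]
is finite at each $x\in X$. Vertices $x,y$ with $\mu_{xy}>0$ are \emph{neighbors}, written $x\sim y$. The graph is \emph{connected} if any two vertices are joined by a finite chain of neighbors. The norm of $L^p(X,m)$ is denoted by $\|\cdot\|_p$.

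\subsection{Laplacians and subharmonic functions}
For $f:X\to\R$ with $\sum_y\mu_{xy}|f(y)|<\infty$ for all $x\in X$, we set
\[
\Delta f(x)=\frac1{m(x)}\sum_{y\in X}\mu_{xy}\nabla_{xy}f.
\]
Such a function is \emph{subharmonic} if $\Delta f\le0$ on $X$.

\subsection{Intrinsic metrics}
Let $\rho:X\times X\to[0,\infty)$ be a pseudo metric. We fix $o\in X$ and write $B_r=\{x\in X\mid\rho(x,o)\le r\}$. These balls may be infinite.

\begin{definition}[Compatible intrinsic metric]
The pseudo metric $\rho$ is \emph{intrinsic} if
\begin{equation}\label{e:intrinsic}
\sum_{y\in X}\mu_{xy}\rho^2(x,y)\le m(x),\qquad x\in X.
\end{equation}
It is \emph{compatible} if its \emph{jump size} $s=\sup_{x\sim y}\rho(x,y)$ is finite and $\Deg$ is bounded on each ball.
\end{definition}

\subsection{A mean value inequality}

\begin{lemma}\label{l:MVI}
Let $p\in(1,\infty)$, $f:X\to[0,\infty)$ and $\ph:X\to\R$. If $f(x)>f(y)$, then
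\[
\nabla_{xy}f\,\nabla_{xy}(f^{p-1}\ph^2)\ge-\frac{1}{p-1}f^p(x)|\nabla_{xy}\ph|^2.
\]
\end{lemma}

\begin{proof}
We drop the index $xy$. The function $t\mapsto(f(y)+t\nabla f)^{p-1}(\ph(y)+t\nabla\ph)^2$ is continuous on $[0,1]$ and differentiable on $(0,1)$. By the mean value theorem, there are $\zeta\in(f(y),f(x))$ and $\xi\in\R$ such that
\begin{align*}
\nabla f\,\nabla(f^{p-1}\ph^2)
&=(p-1)\zeta^{p-2}\xi^2|\nabla f|^2+2\zeta^{p-1}\xi\,\nabla f\,\nabla\ph\\
&=\frac{\zeta^{p-2}}{p-1}\big((p-1)\xi\nabla f+\zeta\nabla\ph\big)^2-\frac{\zeta^p}{p-1}|\nabla\ph|^2.
\end{align*}
Discard the square and use $\zeta<f(x)$.
\end{proof}

\section{Proofs of the theorems}\label{s:proofs}

In this section $\rho$ is a compatible intrinsic metric, $p\in(1,\infty)$, and $f\ge0$ is subharmonic. We put
\[
v(r)=\|f1_{B_r}\|_p^p,\qquad
D(r)=\sum_{\substack{x,y\in B_r\\ f(x)>f(y)}}\mu_{xy}\nabla_{xy}f\,\nabla_{xy}f^{p-1}.
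\]
All terms of $D(r)$ are non-negative, and those with $x\sim y$ are positive. We may assume that $v$ is finite everywhere. In Theorem~\ref{t:energy} this is a hypothesis. In Theorem~\ref{t:Karp} it follows from \eqref{e:Karp}, because $v(r_0)=\infty$ would make the integral over $[r_0,\infty)$ vanish.

\subsection{The key estimate}

\begin{lemma}\label{l:key}
Let $\ph:X\to\R$ be bounded, vanish outside some ball $B_R$, and take a constant value $S$ on $B_r$. Then
\[
S^2D(r)\le\frac1{p-1}\sum_{x,y\in X}\mu_{xy}f^p(x)|\nabla_{xy}\ph|^2.
\]
\end{lemma}

\begin{proof}
Let $g=f^{p-1}\ph^2$. The term $\mu_{xy}g(x)\nabla_{xy}f$ vanishes unless $x,y\in B_{R+s}$, and its modulus is at most $\|\ph\|_\infty^2\mu_{xy}(f^p(x)+f^p(y))$. So the sum of the moduli is at most $2\|\ph\|_\infty^2v(R+s)\sup_{B_{R+s}}\Deg<\infty$. We may therefore pair $(x,y)$ with $(y,x)$ and obtain
\[
0\ge\sum_{x\in X}g(x)\Delta f(x)m(x)
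=\sum_{x,y\in X}\mu_{xy}g(x)\nabla_{xy}f
=\sum_{f(x)>f(y)}\mu_{xy}\nabla_{xy}f\,\nabla_{xy}g.
\]
In the last sum, the pairs with $x,y\in B_r$ contribute exactly $S^2D(r)$. Applying Lemma~\ref{l:MVI} to all other pairs gives the claim.
\end{proof}

\subsection{Proof of Karp's theorem}

\begin{proof}[Proof of Theorem~\ref{t:Karp}]
Suppose that $f$ is not constant. By connectedness, $f$ takes different values at two neighbors, so there is $r>s$ with $D(r)>0$. In particular $v(r)>0$. Fix $n\ge0$ and set
\[
r_j=2^jr,\qquad a_j=\frac{r_j}{v(4r_j)},\qquad
w=\sum_{j=0}^na_j1_{[r_j,2r_j)},\qquad
\ph(x)=\int_{\rho(x,o)}^\infty w(t)\,dt.
\]
Then $\ph$ is bounded and vanishes outside $B_{2r_n}$, and on $B_r$ it equals
\[
S=\sum_{j=0}^n\frac{r_j^2}{v(4r_j)}.
\]

Let $x\sim y$. The interval between $\rho(x,o)$ and $\rho(y,o)$ has length at most $\rho(x,y)\le s<r$. If it meets $[r_j,2r_j)$, then $x\in B_{4r_j}$. Hence every non-zero value of $w$ on this interval is some $a_j$ with $x\in B_{4r_j}$, and so
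\[
|\nabla_{xy}\ph|^2\le\rho^2(x,y)\sum_{j=0}^na_j^21_{B_{4r_j}}(x).
\]
Lemma~\ref{l:key} and \eqref{e:intrinsic} now give
\[
(p-1)D(r)S^2\le\sum_{x\in X}f^p(x)m(x)\sum_{j=0}^na_j^21_{B_{4r_j}}(x)
=\sum_{j=0}^na_j^2v(4r_j)=S.
\]
Thus $S\le1/((p-1)D(r))$ for every $n$. Since $v$ is non-decreasing,
\begin{equation}\label{e:final}
\int_{4r}^\infty\frac{t\,dt}{v(t)}
=\sum_{j=0}^\infty\int_{4r_j}^{8r_j}\frac{t\,dt}{v(t)}
\le24\sum_{j=0}^\infty\frac{r_j^2}{v(4r_j)}
\le\frac{24}{(p-1)D(r)}<\infty,
\end{equation}
which contradicts \eqref{e:Karp}.
\end{proof}

\subsection{Proof of the energy bound}

\begin{proof}[Proof of Theorem~\ref{t:energy}]
The left side of the asserted inequality is $2D(r)$, so we may assume $D(r)>0$. The derivation of \eqref{e:final} used only that $v$ is finite, $r>s$ and $D(r)>0$. Solving \eqref{e:final} for $D(r)$ gives the assertion.
\end{proof}

\begin{thebibliography}{GHHS26}

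\bibitem[Fol14]{Fol14}
M.~Folz, \emph{Volume growth and stochastic completeness of graphs}, Trans. Amer. Math. Soc. \textbf{366} (2014), 2089--2119.

\bibitem[FLW14]{FLW14}
R.~L. Frank, D.~Lenz and D.~Wingert, \emph{Intrinsic metrics for non-local symmetric Dirichlet forms and applications to spectral theory}, J. Funct. Anal. \textbf{266} (2014), 4765--4808.

\bibitem[Gri99]{Gri99}
A.~Grigor'yan, \emph{Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds}, Bull. Amer. Math. Soc. \textbf{36} (1999), 135--249.

\bibitem[GHHS26]{GHHS26}
Q.~Gu, L.~Hao, X.~Huang and Y.~Sun, \emph{Flow decomposition, Green testing, and Lane--Emden inequalities on weighted graphs}, arXiv:2604.24932.

\bibitem[HS97]{HS97}
I.~Holopainen and P.~M. Soardi, \emph{A strong Liouville theorem for $p$-harmonic functions on graphs}, Ann. Acad. Sci. Fenn. Math. \textbf{22} (1997), 205--226.

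\bibitem[HJ14]{HJ14}
B.~Hua and J.~Jost, \emph{$L^q$ harmonic functions on graphs}, Israel J. Math. \textbf{202} (2014), 475--490.

\bibitem[HK14]{HK14}
B.~Hua and M.~Keller, \emph{Harmonic functions of general graph Laplacians}, Calc. Var. Partial Differential Equations \textbf{51} (2014), 343--362; arXiv:1303.7198.

\bibitem[HKLS22]{HKLS22}
B.~Hua, M.~Keller, D.~Lenz and M.~Schmidt, \emph{On $L^p$ Liouville theorems for Dirichlet forms}, in: Dirichlet Forms and Related Topics, Springer, 2022; arXiv:2108.11678.

\bibitem[Kar82]{Kar82}
L.~Karp, \emph{Subharmonic functions on real and complex manifolds}, Math. Z. \textbf{179} (1982), 535--554.

\bibitem[Kas09]{Kas09}
M.~Kassmann, \emph{A priori estimates for integro-differential operators with measurable kernels}, Calc. Var. Partial Differential Equations \textbf{34} (2009), 1--21.

\bibitem[KLS26]{KLS26}
M.~Keller, D.~Lenz and M.~Schmidt, \emph{Graphs at infinity: Liouville theorems, recurrence and characterization of Dirichlet forms}, arXiv:2604.14979.

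\bibitem[KLW21]{KLW21}
M.~Keller, D.~Lenz and R.~K. Wojciechowski, \emph{Graphs and Discrete Dirichlet Spaces}, Grundlehren Math. Wiss. 358, Springer, 2021.

\bibitem[KN22]{KN22}
A.~Kostenko and N.~Nicolussi, \emph{Laplacians on Infinite Graphs}, Mem. Eur. Math. Soc. 3, EMS Press, 2022.

\bibitem[Mas09]{Mas09}
J.~Masamune, \emph{A Liouville property and its application to the Laplacian of an infinite graph}, Contemp. Math. \textbf{484} (2009), 103--115.

\bibitem[RSV97]{RSV97}
M.~Rigoli, M.~Salvatori and M.~Vignati, \emph{Subharmonic functions on graphs}, Israel J. Math. \textbf{99} (1997), 1--27.

\bibitem[Stu94]{Stu94}
K.-T. Sturm, \emph{Analysis on local Dirichlet spaces. I. Recurrence, conservativeness and $L^p$-Liouville properties}, J. Reine Angew. Math. \textbf{456} (1994), 173--196.

\bibitem[Stu95]{Stu95}
K.-T. Sturm, \emph{Sharp estimates for capacities and applications to symmetric diffusions}, Probab. Theory Related Fields \textbf{103} (1995), 73--89.

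\bibitem[Yau76]{Yau76}
S.-T. Yau, \emph{Some function-theoretic properties of complete Riemannian manifold and their applications to geometry}, Indiana Univ. Math. J. \textbf{25} (1976), 659--670.

\end{thebibliography}

\end{document}
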